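# Recurrent Exponential Spreading in a Periodically Driven Quantum System with Fixed Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that exponential spreading in momentum space can recur forever in a single quantum system. The system is the on-resonance double-kicked rotor, with weak kicks and a kick delay in a dense $G_\delta$ set. Starting from a thermal state at any positive temperature, it goes through infinitely many episodes of exponential energy growth, and the number of e-folds per episode tends to infinity. The rate of each episode is set by the largest curvature of the Floquet bands at a nearby resonance.

---

Bounded kicks change the momentum of a rotor at most linearly in time, so its energy cannot grow exponentially forever. Wang, Guarneri, Casati and Gong [1] nevertheless found long-lasting exponential quantum spreading (EQS) in a double-kicked rotor tuned close to a resonance. At detuning $\epsilon$ it lasts for a time of order $|\epsilon|^{-1}\ln(1/|\epsilon|)$. They explained it, for the lowest resonance, by a pseudo-classical map. Ref. [2] treated higher resonances by a Born–Oppenheimer approximation and traced EQS to flat or nearly flat Floquet bands [3]. It also found that the rate obtained in this way can be inaccurate. Further developments are described in Refs. [4,5]. In these works EQS happens once, and a longer episode requires retuning the system. The exponential law itself rests on numerics and on approximations without error bounds.

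Here we show that no retuning is needed. We prove an exponential law, with its rate and with error bounds, near every odd resonance of sufficiently high order. The kick strength is fixed independently of the order, and the state need not be prepared in a particular band. One value of the kick delay can be close enough to infinitely many of these resonances, and each of them then produces its own episode. Rational approximation has long been used to obtain intermittent transport [6,7], and stepwise spreading is known in Harper's model [8]. To our knowledge, recurrent exponential growth has not been obtained in this way before.

The model is that of Ref. [1] at zero quasi-momentum. Its Floquet operator is

$$
U=e^{i\tau n^2/2}\,e^{-ik\cos q}\,e^{-i\tau n^2/2}\,e^{-ik\cos q},\qquad n=-i\,d/dq, \tag{1}
$$

where $k=K/\hbar$ is the kick strength and $\tau=T_0\hbar$ is the delay between the two kicks. The initial state is $\sum_l\rho_l|l\rangle\langle l|$ with $\rho_l\propto e^{-l^2/\Theta}$, where the temperature $\Theta>0$ may be as low as desired. We write $\langle n^2\rangle_t$ for the mean square momentum after $t$ periods. Since $\|[n,e^{-ik\cos q}]\|=k$,

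$$
\langle n^2\rangle_t^{1/2}\le\langle n^2\rangle_0^{1/2}+2kt. \tag{2}
$$

Let $\tau=\tau_0+\epsilon$ and $\tau_0=2\pi M/N$, with $M,N$ odd and coprime. On $\mathbb C^N$, with basis $e_l$ indexed mod $N$, put $Ae_l=e_{l+1}$ and $Be_l=-e^{i\tau_0(l+1/2)}e_{l+1}$. Define

$$
a(x)=\tfrac12\big(e^{ix}A+e^{-ix}A^{-1}\big),\quad
b(y)=\tfrac12\big(e^{iy}B+e^{-iy}B^{-1}\big),\quad
u(x,y)=e^{ikb(y)}e^{-ika(x)}. \tag{3}
$$

This is the Bloch matrix of the kicked-Harper model. We denote its eigenvalues by $e^{-i\omega_\nu(x,y)}$, $\nu=1,\dots,N$. The rotor at exact resonance corresponds to the line $y=x$.

**Theorem.** *There are absolute constants $k_0,\eta,c>0$ with the following property. Fix $0<k\le k_0$ and $\Theta>0$. Let $N\ge N_0(k,\Theta)$ and*

$$
k^{N/3}\le|\epsilon|\le k^{N/4}. \tag{4}
$$

*Then the eigenvalues of $u(0,0)$ are simple. Define*

$$
\lambda=|\epsilon|\max_\nu\big|\partial_y^2\omega_\nu(0,0)\big|,\qquad
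t_{\rm exp}=\frac{\eta}{\lambda}\ln\frac1{|\epsilon|}. \tag{5}
$$

*Then $ck|\epsilon|\le\lambda\le2Nk|\epsilon|$, and for all integers $t_{\rm exp}/2\le t\le t'\le t_{\rm exp}$,*

$$
\big|\ln\langle n^2\rangle_t-2\lambda t\big|\le C_\Theta\ln^2N, \tag{6}
$$

$$
\Big|\ln\frac{\langle n^2\rangle_{t'}}{\langle n^2\rangle_t}-2\lambda(t'-t)\Big|\le C_\Theta\,\frac{t'-t}{t}\,\ln^2N+e^{-N}. \tag{7}
$$

*The constant $C_\Theta$ depends only on $\Theta$.*

In this window $2\lambda t$ is of order $N$, so the error in Eq. (6) is negligible. Equation (7) says more. On any part of the window of length $t_{\rm exp}/\ln^3N$,

$$
\langle n^2\rangle_{t'}=(1+o(1))\,e^{2\lambda(t'-t)}\langle n^2\rangle_t ,
$$

and such a part still contains a number of e-folds of order $N/\ln^3N$.

**Corollary.** *Fix $0<k\le k_0$. There is a dense $G_\delta$ set of delays $\tau$ for which, at every $\Theta>0$, Eqs. (6) and (7) hold on infinitely many disjoint time windows. Across a window the energy is multiplied by $t_{\rm exp}^{\,\eta+o(1)}$, and $t_{\rm exp}\to\infty$.*

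To see this, consider the set of $\tau$ that satisfy Eq. (4), with strict inequalities, for some $M$ and some $N\ge N_1$. It is open, and it is dense because $N$ may be any large prime. By Baire's theorem the intersection over all $N_1$ is a dense $G_\delta$ set. Each of its points satisfies Eq. (4) for infinitely many $N$. Along these $N$ we have $t_{\rm exp}=|\epsilon|^{-1+o(1)}$, and Eq. (6) gives the gain $|\epsilon|^{-\eta+o(1)}$.

By Eq. (2), no single episode can last forever, and the energy at time $t$ is $O(t^2)$. A gain by a fixed power of the elapsed time is therefore the best possible behavior, apart from the value of the exponent.

The mechanism is as follows. Chambers [9] showed that the characteristic polynomial of Harper's matrix depends on $x,y$ only through $\cos Nx$ and $\cos Ny$, and does so linearly. For the kicked model we prove an approximate version that is uniform in $N$. The equation for the quasi-energies $\omega=kE$ reads

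$$
\Delta_0(E)+\cos Nx-\cos Ny=O\big((Ck)^N\big). \tag{8}
$$

On the line $y=x$ the two cosines cancel, so *all* bands have width $O((Ck)^N)$ there. This agrees with the small-$k$ scaling found numerically, and proved for $N=3$, in Ref. [3]. The distances between bands are much larger, at least $ke^{-CN}$, and condition (4) puts the detuning between these two scales. The detuning replaces $y$ by $q+\epsilon n$, so that band $\nu$ moves under the Hamiltonian

$$
\epsilon\,\partial_y^2\omega_\nu(0,0)\,\frac{\sin Nq}{N}\;n, \tag{9}
$$

symmetrized and supplemented by a potential. The flow of (9) has $N$ attracting points, near which momentum is stretched exponentially. The band with the largest curvature eventually dominates, and we show that a thermal state always populates it. For $N=1$ one has $\omega=k(\cos x-\cos y)$, and formula (5) reduces to the rate $k|\epsilon|$ of Ref. [1].

The result has limits. We have not estimated $k_0$ or $\eta$, so it does not cover the examples of Ref. [1], where $k$ is of order one. The set of delays in the Corollary has measure zero, although any prescribed finite number of episodes occurs on an open dense set. We do not treat the state $|0\rangle$ itself, whose overlap with the fastest band may be too small. The Corollary does hold for the pure states $\sum_l\sqrt{\rho_l}\,e^{i\theta_l}|l\rangle$ with almost any phases, and these approach $|0\rangle$, up to a phase, as $\Theta\to0$.

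## Supplementary Material

This supplement proves the Theorem in three stages. We first control the bands uniformly in $N$ and show that the fastest one is populated. We then reduce the evolution to independent bands. Finally we solve the single-band problem and sum over the bands.

Throughout, $C$ and $c$ denote absolute positive constants whose values may change. Only finitely many derivatives are ever used. The symbol $\delta$ stands for any quantity bounded by $(Ck)^N$, so $e^{CN}\delta$ is again $\delta$. We take $N\ge N_0(k,\Theta)$, so that fixed powers of $N$ and $1/k$ are smaller than $e^N$. The constant $k_0$ is chosen last. In particular it ensures $|\delta|\le k^{2N/3}\le\epsilon^2$. We write $\omega_\nu=kE_\nu$. Since $\|u-1\|\le2k$, we may take $|E_\nu|\le3$ for real $x,y$.

***Chambers formula*** – We combine Fourier expansion in the Bloch phases with a complex shift of one phase. This technique is used for Schrödinger operators in Ref. [10] and goes back to Herman [11].

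Introduce an anisotropy $s$ by replacing $a,b$ with $e^sa,\ e^{-s}b$, and call the resulting matrix $u_s$. Put $d=\det\mathcal L$, where

$$
\mathcal L(E,x,y,s)=\frac{e^{ikE/2}e^{-ike^sa(x)}-e^{-ikE/2}e^{-ike^{-s}b(y)}}{ik}.
$$

Since $a$ and $b$ are traceless, $d=(ik)^{-N}\det(e^{ikE/2}u_s-e^{-ikE/2})$ and $\det u_s=1$. For real $x,y$ and $s=0$ this gives

$$
d=\prod_\nu\frac2k\sin\frac{k\,(E-E_\nu(x,y))}2. \tag{S1}
$$

Because $M$ and $N$ are odd, $A^N=B^N=1$. Also $BA=e^{i\tau_0}AB$, and the monomials $A^iB^j$ form a basis of the matrix algebra. Any other pair of unitaries with $N$th powers equal to $1$ and commutation factor $e^{\pm i\tau_0}$ therefore defines an automorphism or an anti-automorphism of this algebra. Both preserve characteristic polynomials, and so does exchanging the two factors of $u_s$.

The pairs $(e^{2\pi i/N}A,B)$, $(A,e^{2\pi i/N}B)$, $(A^{-1},B)$ and $(A,B^{-1})$ show that $d$ is even and $2\pi/N$-periodic in $x$ and in $y$ separately. The pair $(B,A)$ gives $d(E,x,y,s)=d(E,y+\pi,x+\pi,-s)$. Since $N$ is odd, it follows that

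$$
d=d_0(E,s)+Q(E,s)\cos Nx-Q(E,-s)\cos Ny+d_2. \tag{S2}
$$

Here $d_0$ is even in $s$, and $d_2$ collects the harmonics $e^{iN(jx+ly)}$ with $|j|+|l|\ge2$.

Let $r_2$ be a large absolute constant, fixed below. Take complex $|E|\le r_2$ and $|s|\le1$, and assume $kr_2\le1$. For $|{\rm Im}\,x|,|{\rm Im}\,y|\le\ln(1/k)$ we have $\|\mathcal L\|\le C/k$. Shifting contours bounds the $(j,l)$ Fourier coefficient of $d$ by

$$
C^Nk^{N(|j|+|l|-1)},
$$

with $C$ independent of $r_2$. Hence $|Q|\le C^N$, and $d_2=\delta$ for $|{\rm Im}\,x|,|{\rm Im}\,y|\le1$.

To bound $Q$ from below we use

$$
\mathcal L=E-e^sa+e^{-s}b+O\big(k(|E|+\|a\|+\|b\|)^2\big).
$$

For real $x,y$ this gives $|d|\le(2r_2)^N$. Hence $|d_0|\le(2r_2)^N$ and $|Q|\le2(2r_2)^N$.

Now take $y=0$ and $e^{ix}=r_3:=100r_2$. For small $k$, $\mathcal L$ differs from $-\frac12e^sr_3A$ by at most $2r_2$ in norm. Its singular values thus exceed $16r_2$, and $|d|\ge(16r_2)^N$. At this point $|d_2|\le C(Ckr_3^2)^N$. Equation (S2) then gives $|Q|\,r_3^N\ge(15r_2)^N$, so that

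$$
7^{-N}\le|Q(E,s)|\le C^N. \tag{S3}
$$

Thus $\ln|Q|$ is harmonic in each variable and bounded by $CN$. The standard derivative estimates give, for real $|E|\le r_2/2$ and $s=0$,

$$
\big|\partial_E^2\ln|Q|\big|\le CN/r_2^2,\qquad|\partial_sQ/Q|\le CN. \tag{S4}
$$

Define $\Delta(E,x,y)=d(E,x,y,0)/Q(E,0)$ and $\Delta_0(E)=\Delta(E,0,0)$. Then

$$
\Delta=\Delta_0(E)+\cos Nx-\cos Ny+\delta, \tag{S5}
$$

which is Eq. (8). By Cauchy's estimates, the error remains $\delta$ after differentiation. Moreover, $\Delta_0$ and its derivatives are bounded by $e^{CN}$ for $|E|\le r_2/2$.

***Band centers and band curvatures*** – Write $E_\nu=E_\nu(0,0)$ and $\kappa_\nu=\partial_y^2E_\nu(0,0)$. We shall prove that the $E_\nu$ are distinct and that

$$
|\kappa_\nu|\ge e^{-CN},\qquad|E_\mu-E_\nu|\ge c|\kappa_\nu|/N^2\quad(\mu\ne\nu), \tag{S6}
$$

$$
E_\nu(x,x)=E_\nu+\delta,\qquad\partial_yE_\nu(x,x)=\frac{\kappa_\nu}N\sin Nx+\delta, \tag{S7}
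$$

$$
c\le\max_\nu|\kappa_\nu|\le2N. \tag{S8}
$$

The errors in Eq. (S7) remain $\delta$ after differentiation in $x$.

By Eqs. (S1) and (S3) there is an absolute constant $r_1>3$ such that $|\Delta_0(\pm r_1)|\ge2$. For real $x,y$ and $|E|\le r_1$, away from the zeros of $\Delta$, Eqs. (S1) and (S4) give

$$
\partial_E^2\ln|\Delta|\le-N/(r_1+3)^2+CN/r_2^2.
$$

Fix $r_2\ge2r_1$ so large that the right side is negative.

Let $(E_-,E_+)$ be the component of $\{|\Delta_0|<1\}$ that contains $E_\nu$. On it, the two functions

$$
\Delta_+=\Delta(E,0,\pi/N),\qquad\Delta_-=-\Delta(E,\pi/N,0)
$$

satisfy $\Delta_\pm=2\pm\Delta_0+\delta$. They are therefore positive and log-concave there.

Suppose that $\Delta_0$ took the same value $\sigma=\pm1$ at both ends. Log-concavity would force $\Delta_\sigma\ge3-|\delta|$ throughout, whereas $\Delta_\sigma(E_\nu)=2+\delta$. Hence $\Delta_0(E_\pm)=\pm\sigma$ for some sign $\sigma$.

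The concave function $\ln\Delta_\sigma$ rises by $\ln\frac32+\delta$ between $E_\nu$ and $E_+$. The concave function $\ln\Delta_{-\sigma}$ falls by the same amount between $E_-$ and $E_\nu$. Comparing their slopes at $E_\nu$ with these chords gives

$$
\sigma\Delta_0'(E_\nu)\ge\frac1{2|E_\pm-E_\nu|}. \tag{S9}
$$

This applies to every zero in the interval, so the interval contains exactly one zero, and it is simple. Consequently $c\le|\Delta_0'(E_\nu)|\le e^{CN}$, and all other zeros are at distance at least $1/(2|\Delta_0'(E_\nu)|)$ from $E_\nu$.

Apply Rouché's theorem to Eq. (S5) on the circle $|E-E_\nu|=e^{-C'N}$, with $C'$ large. It gives a unique analytic root $E_\nu(x,y)$ for $|{\rm Im}\,x|\le1/N$ and $|y-x|\le e^{-2C'N}$. On $y=x$ this root equals $E_\nu+\delta$. Implicit differentiation, together with evenness in $y$, gives

$$
\partial_yE_\nu(x,x)=-\frac{N\sin Nx}{\Delta_0'(E_\nu)}+\delta,\qquad
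\kappa_\nu=-\frac{N^2+\delta}{\Delta_0'(E_\nu)}. \tag{S10}
$$

This proves Eqs. (S6) and (S7), with $x$-derivatives again handled by Cauchy's estimates. Since $\|\partial_yu\|\le k$, we have $|\partial_yE_\nu|\le1$. This gives the upper bound in Eq. (S8).

The lower bound is a kicked version of the Last–Wilkinson sum rule [12]. We obtain it from a parity trace, in the spirit of Ref. [13]. The reflection $\Pi e_l=e_{-l}$ inverts both $A$ and $B$, so it commutes with $u(0,0)$. Each eigenvector $\phi_\nu$ of $u(0,0)$ thus has a parity $\pi_\nu=\pm1$. Direct evaluation gives ${\rm tr}\,\Pi A={\rm tr}\,\Pi B=1$. First-order perturbation theory gives $\partial_sE_\nu=\phi_\nu^\dagger[a(0)+b(0)]\phi_\nu$ at $s=0$. Hence

$$
\sum_\nu\pi_\nu\,\partial_sE_\nu={\rm tr}\,\Pi\,[a(0)+b(0)]=2.
$$

On the other hand $d_0$ is even in $s$, so Eq. (S2) yields

$$
\partial_sE_\nu=-\frac{2\,\partial_sQ/Q+\delta}{\Delta_0'(E_\nu)}.
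$$

By Eqs. (S4) and (S10) this is at most $C|\kappa_\nu|/N$ in modulus. Summing over $\nu$ completes the proof of Eq. (S8). Since $\lambda=k|\epsilon|\max_\nu|\kappa_\nu|$, the bounds on $\lambda$ in the Theorem follow.

We also need bounds on the eigenvectors. Put

$$
\Lambda_\nu=N^2/|\kappa_\nu|,\qquad N/2\le\Lambda_\nu\le e^{CN}.
$$

The $\nu$th eigenvalue of $u(x,x)$ is isolated by at least $ck/\Lambda_\nu$, while the derivatives of $u$ are $O(k)$. Its spectral projector $P_\nu$ is therefore analytic and bounded within complex distance $c/\Lambda_\nu$ of the real line $y=x$. Its $j$th derivatives on that line are $O(\Lambda_\nu^j)$.

Along the line we choose unit eigenvectors by parallel transport, $\phi_\nu'=P_\nu'\phi_\nu+i\vartheta_\nu\phi_\nu$. The constant $|\vartheta_\nu|\le\frac12$ is fixed so that $\phi_\nu$ is $2\pi$-periodic. Then $\|\phi_\nu^{(j)}\|\le C\Lambda_\nu^j$.

***Population of the fastest band*** – Let $*$ label a band with maximal $|\kappa_\nu|$, so that $\Lambda_*\le CN^2$. Put $L=\lceil\ln N\rceil$. We claim that for some $|l|\le L$,

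$$
w_l:=\int_0^{2\pi}|e_l^\dagger\phi_*(x)|^2\,\frac{dx}{2\pi}\ge N^{-7}. \tag{S11}
$$

The idea is that a band which responds to a boundary twist must have weight near the twist.

Let $\Omega={\rm diag}(e^{ilx})_{l=0}^{N-1}$ and $\tilde u(x,z)=\Omega^{-1}u(x,x+z)\Omega$. In this gauge, $a$ and $b$ depend on $x$ only through a factor $e^{\pm iNx}$ on the link between sites $-1$ and $0$. Let $\chi$ project onto the sites $|l|\le L$.

The term of order $k^m$ in $\tilde u$ consists of products of $m$ nearest-neighbor matrices. For $m\le L$, these cannot cross the link when applied to a vector in the range of $1-\chi$. Hence, for $j=0,1$,

$$
\|\partial_z^j\partial_x\tilde u\|\le CNk,\qquad
\|(\partial_z^j\partial_x\tilde u)(1-\chi)\|\le N\sum_{m>L}\frac{m^2(2k)^m}{m!}\le N^{-10}. \tag{S12}
$$

Let $\tilde P$ and $\tilde\phi$ be the projector and the eigenvector of band $*$ in this gauge. The matrix $J=i\tilde u^{-1}\partial_x\tilde u$ is Hermitian, and

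$$
k\,\frac{d}{dx}E_*(x,x+z)={\rm tr}\,\tilde PJ.
$$

Differentiate this at $z=0$. Using Eq. (S7) and $\partial_z\tilde P=(\partial_z\tilde P)\tilde P+\tilde P\,\partial_z\tilde P$, we find

$$
|k\kappa_*\cos Nx+\delta|\le2\|\partial_z\tilde P\|\,\|J\tilde\phi\|+\|(\partial_zJ)\tilde\phi\|
\le CN^2\big(Nk\|\chi\phi_*\|+N^{-10}\big).
$$

By Eq. (S8), $\|\chi\phi_*(x)\|\ge cN^{-3}$ wherever $|\cos Nx|\ge\frac12$. Hence $\sum_{|l|\le L}w_l\ge cN^{-6}$, which implies Eq. (S11).

***Reduction to single bands*** – Spinor descriptions of near-resonant rotors appear in Refs. [2,14]. We need a version with error bounds that are uniform in $N$.

Embed the rotor isometrically in $L^2(dq/2\pi;\mathbb C^N)$ by $|l\rangle\mapsto e^{ilq}e_l$. This leaves $n$ unchanged, and it turns Eq. (1) into

$$
U=R^{-1}F_2(q)\,R\,F_1(q),\qquad R=e^{-i\epsilon n^2/2},\quad F_1=e^{-ika},\quad F_2=e^{ikb}.
$$

Let $\|\psi\|_j=\|(1+n^2)^{j/2}\psi\|$ be the norm of $H^j$, and put $\Gamma=e^N|\epsilon|^{-\eta}$, with $0<\eta\le1$ still free. We write $O_m(\varrho)$ for an operator $H^{j+m}\to H^j$ of norm at most $\varrho\,\Gamma^C$, for each of the finitely many $j$ used. The exponents $C$ do not depend on $\eta$. For $t\le t_{\rm exp}$ we have $e^{\lambda t}\le\Gamma$. Because $\lambda\ge ck|\epsilon|$, we also have $t\le\Gamma^C/|\epsilon|$.

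The Fourier coefficients of $F_2$ decay exponentially, uniformly in $N$, and

$$
R^{-1}e^{imq}R=e^{imq}e^{i\epsilon(mn+m^2/2)}.
$$

Hence $R^{-1}F_2R=F_2+\frac{i\epsilon}2[n^2,F_2]+O_2(\epsilon^2)$. With $u=u(q,q)$ this gives

$$
U=u\,(1-i\epsilon W)+O_2(\epsilon^2),\qquad W=\tfrac12\big(F_1^{-1}n^2F_1-u^{-1}n^2u\big). \tag{S13}
$$

The operator $W$ is symmetric and of first order, with leading coefficient $iu^{-1}\partial_yu$.

For a real function $g(q)$ write $n_g=\frac12(gn+ng)$. The scalar operator $\phi_\nu^\dagger W\phi_\nu$ then equals $n_g+\mu_\nu(q)$ with $g=k\,\partial_yE_\nu(q,q)$. Here $\mu_\nu$ is real and $|\mu_\nu'|\le C\Lambda_\nu^2$. Define

$$
h_\nu=n_{v_\nu}+\mu_\nu,\qquad v_\nu=\frac{k\kappa_\nu}N\sin Nq,\qquad
\lambda_\nu=k|\epsilon\kappa_\nu|,\qquad\zeta_\nu=e^{-ikE_\nu},
$$

$$
V_t=\sum_\nu\zeta_\nu^t\,\phi_\nu\,e^{-i\epsilon th_\nu}\,\phi_\nu^\dagger .
$$

We shall prove that, for a suitable $\eta$,

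$$
\|n\,(U^t-V_t)\psi\|\le\|\psi\|_7\qquad(0\le t\le t_{\rm exp}). \tag{S14}
$$

First we bound $V_t$. The commutator $[n^j,h_\nu]$ equals $-ijv_\nu'n^j$ plus terms of lower order, and $|\epsilon v_\nu'|\le\lambda$. So $f=e^{-i\epsilon th_\nu}f_0$ obeys

$$
\frac d{dt}\|n^jf\|\le j\lambda\|n^jf\|+|\epsilon|e^{CN}\|f\|_{j-1}.
$$

Induction on $j$ gives $V_t=O_0(1)$ for $t\le t_{\rm exp}$.

Next put $u_0=\sum_\nu\zeta_\nu P_\nu$ and $\overline W=\sum_\nu P_\nu WP_\nu$. Equation (S7) and $|\delta|\le\epsilon^2$ give

$$
U=u_0(1-i\epsilon W)+O_2(\epsilon^2),\qquad V_1=u_0(1-i\epsilon\overline W)+O_2(\epsilon^2).
$$

The operator

$$
X=\sum_{\mu\ne\nu}\frac{i\zeta_\mu}{\zeta_\mu-\zeta_\nu}P_\mu WP_\nu
$$

is $O_1(1)$ by Eq. (S6), and it satisfies $[u_0,X]=iu_0(W-\overline W)$. The terms of order $\epsilon$ therefore cancel in

$$
Z:=U(1+\epsilon X)-(1+\epsilon X)V_1=O_3(\epsilon^2).
$$

Since $V_t=V_1^t$, telescoping gives

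$$
U^t-V_t=\epsilon XV_t-\epsilon U^tX+\sum_{j=0}^{t-1}U^{t-1-j}ZV_j. \tag{S15}
$$

We use this identity twice. As in Eq. (2),

$$
\|U^t\|_{H^1\to H^1}\le C(1+kt)\le\Gamma^C/|\epsilon|.
$$

Inserting this on the right of Eq. (S15), where the sum has at most $\Gamma^C/|\epsilon|$ terms, gives

$$
\|U^t\|_{H^4\to H^1}\le\Gamma^C\qquad(t\le t_{\rm exp}).
$$

Inserting this improved bound in turn gives

$$
\|U^t-V_t\|_{H^7\to H^1}\le|\epsilon|\,\Gamma^{C_0}
$$

with an absolute constant $C_0\ge1$. Choose $\eta=1/(2C_0)$. The right side is then at most $k^{N/8}e^{C_0N}$, which is at most $1$ for small $k$. This proves Eq. (S14).

***Exponential law in a single band*** – Fix $\nu$, and write $O(t)=e^{i\epsilon th_\nu}Oe^{-i\epsilon th_\nu}$ for the Heisenberg evolution of an operator $O$. Put

$$
g_\pm=\tfrac12\big[1\mp{\rm sgn}(\epsilon\kappa_\nu)\cos Nq\big],\qquad n=n_{g_+}+n_{g_-}.
$$

We have $i[n_v,n_g]=n_{vg'-v'g}$ and $\epsilon(v_\nu g_\pm'-v_\nu'g_\pm)=\pm\lambda_\nu g_\pm$. Therefore

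$$
\frac d{dt}n_{g_\pm}(t)=\pm\lambda_\nu n_{g_\pm}(t)-\epsilon\,(g_\pm\mu_\nu')(t).
$$

Solving these two equations gives

$$
n(t)=e^{\lambda_\nu t}Y_\nu+e^{-\lambda_\nu t}n_{g_-}+Y'_\nu(t),\qquad
Y_\nu=n_{g_+}-\epsilon\int_0^\infty e^{-\lambda_\nu t'}(g_+\mu_\nu')(t')\,dt'. \tag{S16}
$$

Both the integral term and the remainder $Y'_\nu(t)$ have norm at most $2\sup|\mu_\nu'|/(k|\kappa_\nu|)\le C\Lambda_\nu^3/k$. In particular,

$$
\|Y_\nu\phi_\nu^\dagger\psi\|\le Ck^{-1}\Lambda_\nu^3\|\psi\|_1. \tag{S17}
$$

The vectors $\phi_\nu(q)$ are orthonormal at each $q$, and $\|\phi_\nu'\|\le e^{CN}$. Equations (S14) and (S16) thus give, for $t\le t_{\rm exp}$,

$$
\|nU^t\psi\|=\Big(\sum_\nu e^{2\lambda_\nu t}\|Y_\nu\phi_\nu^\dagger\psi\|^2\Big)^{1/2}+O\big(e^{CN}\|\psi\|_7\big). \tag{S18}
$$

A lower bound on $Y_\nu$ follows from an uncertainty relation. The operator $h_\nu$ generates a flow on the circle, together with a phase. The integral in Eq. (S16) is therefore multiplication by a real function.

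Let $\xi(q)$ be a sawtooth with slope $1$, jumps at the zeros of $g_+$, and $|\xi|\le\pi/N\le1$. Since $g_+$ vanishes at the jumps, integration by parts gives

$$
2\,{\rm Re}\langle\xi f,iY_\nu f\rangle=\int\xi\,(g_+|f|^2)'=-\int g_+|f|^2 ,
$$

where the measure is $dq/2\pi$. Hence $\int g_+|f|^2\le2\|f\|\,\|Y_\nu f\|$.

The set $\{g_+<r^2\}$ has measure at most $r$. Taking $r=\|f\|^2/(2\sup|f|^2)$ gives $\int g_+|f|^2\ge\|f\|^6/(8\sup|f|^4)$. Therefore

$$
\|Y_\nu f\|\ge\frac{\|f\|^5}{16\sup|f|^4}. \tag{S19}
$$

***Growth of the mean energy*** – Apply Eq. (S18) to $\psi_l=e^{ilq}e_l$ and average with the weights $\rho_l$. By Minkowski's inequality,

$$
\langle n^2\rangle_t^{1/2}=\Phi(t)^{1/2}+O(e^{CN}), \tag{S20}
$$

where

$$
\Phi(t)=\sum_\nu\alpha_\nu e^{2\lambda_\nu t},\qquad
\alpha_\nu=\sum_l\rho_l\|Y_\nu\phi_\nu^\dagger\psi_l\|^2.
$$

By Eq. (S17), $\alpha_\nu\le e^{CN}$ for every band. If $\lambda_\nu\ge\lambda/2$, then $\Lambda_\nu\le CN^2$, and so $\alpha_\nu\le N^C$.

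For the site $l$ in Eq. (S11), the function $f=\phi_*^\dagger\psi_l$ satisfies $|f|\le1$ and $\|f\|^2\ge N^{-7}$. Equation (S19) and $|l|\le\lceil\ln N\rceil$ then give

$$
\alpha_*\ge\rho_lN^{-35}/256\ge e^{-C_\Theta\ln^2N}.
$$

Put $\Psi(t)=\ln\Phi(t)-2\lambda t$ and $t_1=C_1N/\lambda$, with $C_1$ a large absolute constant. For $t\ge t_1$, the bands with $\lambda_\nu<\lambda/2$ contribute at most $Ne^{CN-\lambda t}\le1$ to $e^{\Psi}$. Hence, for $t\ge t_1$,

$$
|\Psi(t)|\le C_\Theta\ln^2N. \tag{S21}
$$

By Eq. (S20) we also have

$$
\langle n^2\rangle_t=\Phi(t)\,\big[1+O(e^{-2N})\big]\qquad(t_1\le t\le t_{\rm exp}). \tag{S22}
$$

Condition (4) gives $\lambda t_{\rm exp}\ge\frac14\eta N\ln(1/k)$, so $t_{\rm exp}\ge4t_1$ for small $k$. Equations (S21) and (S22) prove Eq. (6).

The function $\Psi$ is convex, being the logarithm of a sum of exponentials. It is nonincreasing because $\lambda_\nu\le\lambda$. For $2t_1\le t\le t'$, convexity and Eq. (S21) give

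$$
0\le\Psi(t)-\Psi(t')\le\frac{t'-t}{t-t_1}\,\big[\Psi(t_1)-\Psi(t)\big]\le4C_\Theta\,\frac{t'-t}t\,\ln^2N.
$$

Together with Eq. (S22), this proves Eq. (7) and completes the proof of the Theorem.

***Pure initial states*** – Fix $\tau$ as in the Corollary. Let $\psi=\sum_l\sqrt{\rho_l}\,e^{i\theta_l}\psi_l$, with independent uniformly distributed phases. The preceding argument applies with $\alpha_\nu=\|Y_\nu\phi_\nu^\dagger\psi\|^2$. Only the lower bound on $\alpha_*$ needs a new proof.

The function $f=\phi_*^\dagger\psi$ is bounded by $\sum_l\sqrt{\rho_l}$. Let $l$ be the site in Eq. (S11). The scalar product of $f$ with the unit vector $\phi_*^\dagger\psi_l/\sqrt{w_l}$ equals $\sqrt{\rho_lw_l}\,e^{i\theta_l}$ plus a term independent of $\theta_l$. Therefore

$$
\|f\|\ge N^{-2}\sqrt{\rho_lw_l}
$$

except with probability at most $N^{-2}$.

For each large $N$, at most one $M$ satisfies Eq. (4). By the Borel–Cantelli lemma, almost surely this bound fails for only finitely many episodes. In all the others, Eq. (S19) gives $\alpha_*\ge e^{-C_\Theta\ln^2N}$, and Eqs. (6) and (7) follow as before.
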